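\documentclass[12pt,reqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
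\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Involutive cones that do not occur in characteristic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the converse of the involutivity theorem fails for analytic
$\DD$-modules. There is an involutive family of twisted cubic cones over a
polydisc in $\C^4$ which is not a component of the characteristic variety of
any coherent $\DD$-module, even locally and with arbitrary multiplicity.

We also determine the dimensions in which the converse holds. All involutive
cones of dimension $k$ over $(\C^n,0)$ occur as components of characteristic
varieties if and only if $k$ is $n$, $n+1$, $2n-1$ or $2n$.
\end{abstract}

\tableofcontents

\section{Introduction}

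Let $\OO=\C\{x_1,\dots,x_n\}$ be the ring of convergent power series and $\DD$
the ring of differential operators over it, so that
$\gr\DD=\OO[p_1,\dots,p_n]$. By an \emph{involutive cone} we mean the germ
$C\subset T^*\C^n$, along the fiber over $0$, defined by a homogeneous prime
ideal $\pp\subset\OO[p]$ with $\{\pp,\pp\}\subset\pp$. Its dimension,
$2n-\operatorname{ht}\pp$, lies between $n$ and $2n$. We call $C$
\emph{realizable} if it is an irreducible component of the characteristic
variety of a finitely generated $\DD$-module. Nothing is required of the
multiplicity of $C$ or of the other components.

By the theorem of Sato, Kawai and Kashiwara \cite{SKK}, see also \cite{GQS},
\cite{Ga}, every component of a characteristic variety is an involutive cone.
This paper answers the question whether involutivity is the only restriction
on a component. It is so for cones of dimension $n$, $n+1$, $2n-1$ and $2n$,
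and hence for all cones if $n\le3$. In each of the remaining dimensions there
is an involutive cone which is not realizable.

The first example lives over $\C^4$, with coordinates $x,y,z,t$. Its fibers
are the closures of the sets
\begin{equation}\label{cone}
\{(p_x,p_z,p_y,p_t)=\rho\,(s,\,1,\,f(s),\,g(s))\},
\end{equation}
where $\rho,s$ are parameters and
\begin{equation}\label{fg}
f=s^2+u_1s+u_2,\qquad g=s^3+2u_1s^2+u_3s+u_4.
\end{equation}
Involutivity of this cone is a system of four first order equations for the
functions $u_i$, which can be solved for the $z$-derivatives. We prove that the
cone is not realizable if the Cauchy data $u_i|_{z=0}$ satisfy no algebraic
differential equation with rational coefficients. The cone is smooth away from
the zero section, and near a general point it is the support of a
microdifferential system, \cite{SKK}. So the obstruction is global along the
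fibers.

The proof examines how a module depends on its coefficients. Let $K$ be an
algebraically closed differential field, $M$ a suitable module over
$D=K\langle\pa_1,\dots,\pa_n\rangle$, and $V\subset K^n$ a component of its
characteristic variety, of codimension two and with $V+V$ dense. The K\"ahler
differentials of $K$ also form a $D$-module. Let $E$ be its localization along
a nonlinear conic hypersurface $T$, and $\delta:K\to E$ the differential.
There are three steps.

1) We show that $\Ext^1_D(M,E\ot_KM)=0$. Thus the first order deformation of
$M$ obtained by applying $\delta$ to its coefficients is trivial.

2) The operator that trivializes this deformation may have high order. Using
a star-product, we show that the induced deformation of $V$ is nevertheless
Hamiltonian.

3) For the cone (\ref{cone}), with $T$ its tangent developable, the deformation
is not Hamiltonian. A Hamiltonian would have a pole moving with the point of
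$T$, whereas the one given by 2) has fixed poles.

\medskip

The closest earlier result is due to Coutinho, Holland and Levcovitz,
\cite{CHL}. They proved that the conormal variety of a quasihomogeneous
hypersurface in $\C^n$, $n\ge4$, whose link is a $\Q$-homology sphere is not
the \emph{whole} characteristic variety of a $\DD$-module. These cones are
Lagrangian, so they do occur once further components are allowed. D'Agnolo and
Schapira, \cite{DS}, found an obstruction to the global existence of twisted
$\DD$-modules that are simple along a given involutive submanifold. To our
knowledge, no involutive cone was previously known to be excluded as a
component.

The cones we use are well known. Involutive fields of twisted cubics are the
torsion-free $GL(2)$-structures of Bryant, \cite{Br}. Ferapontov and Kruglikov,
\cite{FK}, observed that such structures arise as characteristic varieties of
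integrable hierarchies, and that the equations governing them have the
tangential variety of the curve as their own characteristic variety. It follows
from our theorem that some of these structures arise from no system at all. The
form (\ref{fg}) is the simplest polynomial contact Lax pair of Sergyeyev,
\cite{Se}, that gives a twisted cubic.

Step 1) rests on the fact that the secants of a space curve fill the space. A
similar count of resonances appears in the work of Zakharov and Schulman on
degenerate dispersion laws, \cite{ZS}. Step 2) adapts the reduction method of
Babbitt and Varadarajan, \cite{BV}, and ends with a trace argument of the kind
used in proofs of the involutivity theorem.

Our examples are transcendental. We do not settle the analogous question for
algebraic cones of dimensions $n+2,\dots,2n-2$.

\medskip

Section 2 collects facts on modules over a differential field and on their
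localizations. Section 3 gives the constructions of realizable cones.
Sections 4, 5 and 6 carry out steps 1), 2) and 3). The main theorem is stated
and proved in Section 7.

\section{Modules over a differential field}

\subsection{Characteristic varieties and duality}

Let $K$ be a field of characteristic zero with commuting derivations
$\pa_1,\dots,\pa_n$. Let $D=K\langle\pa_1,\dots,\pa_n\rangle$ be the ring of
operators $\sum a_\alpha\pa^\alpha$, filtered by order. Then
$\gr D=S=K[p_1,\dots,p_n]$, and $D$ is a Noetherian domain of finite global
dimension. We write $\sigma(P)$ for the principal symbol of $P$.

For a finitely generated $D$-module $M$ with a good filtration, $\Ch(M)$ is the
support of $\gr M$. We put $\dim M=\dim\Ch(M)$. If $d=\dim M$, then
$\dim_KF_kM\sim e(M)k^d/d!$ for a positive integer $e(M)$. In a short exact
sequence, $\Ch$ of the middle term is the union of $\Ch$ of the other two, and
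$e$ is additive over the terms of maximal dimension.

The anti-automorphism $\pa_i\mapsto-\pa_i$ turns right modules into left ones
and does not change $\Ch$. The tensor product over $K$ of two left modules is a
left module by the Leibniz rule.

There is a spectral sequence of $S$-modules which starts with
$\Ext^i_S(\gr M,S)$ and converges in finitely many steps to
$\gr\Ext^i_D(M,D)$, for a good filtration. For this and the preceding facts see
\cite[Ch.~2]{Bj}, \cite[App.~D]{HTT}.

\begin{lemma}\label{ext}
a) The variety $\Ch(\Ext^i_D(M,D))$ is contained in $\Ch(M)$ and has
codimension at least $i$. One has $\Ext^i_D(M,D)=0$ for $i<n-\dim M$.

b) A component of $\Ch(M)$ of codimension $c$ is contained in
$\Ch(\Ext^c_D(M,D))$.
\end{lemma}

\begin{proof}
a) follows from the same assertions over $S$. At the generic point of a
component of codimension $c$, the module $\Ext^i_S(\gr M,S)$ is nonzero exactly
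for $i=c$. So the spectral sequence degenerates there, which gives b).
\end{proof}

From now on, except in Section 3, \emph{the field $K$ is algebraically closed}.
We regard characteristic varieties as cones in $K^n$.

\begin{lemma}\label{critical}
Let $V$ be a component of the characteristic variety of a finitely generated
$D$-module. Then there is a finitely generated module $M\ne0$ with
$\dim M=\dim V$ such that

a) $V\subset\Ch(M')$ for every nonzero submodule $M'\subset M$;

b) if $\dim V=n-2$, then $V\subset\Ch(R)$ for every nonzero submodule $R$ of
$M^*=\Ext^2_D(M,D)$.
\end{lemma}

\begin{proof}
Let $d=\dim V$. By Lemma \ref{ext} there are modules of dimension $d$ whose
characteristic variety contains $V$. Take one with the least $e$, divide it by
its largest submodule of dimension $<d$, and call the quotient $M$.

A submodule $M'\ne0$ has dimension $d$. By minimality of $e(M)$, the variety
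$\Ch(M/M')$ does not contain $V$. This proves a). By minimality again,
$e(M')=e(M)$. Hence every proper quotient of $M$ has dimension $<d$.

Let $d=n-2$. For finitely generated modules $N$ and $R$ of dimension at most
$n-2$, left and right respectively, one has
\begin{equation}\label{adj}
\Hom(R,N^*)\simeq\Hom(N,R^*).
\end{equation}
Indeed, by Lemma \ref{ext} a), these groups are $H^2$ of the two sides of the
isomorphism $\RHom(R,\RHom(N,D))\simeq\RHom(N,\RHom(R,D))$.

Suppose $0\ne R\subset M^*$ and $V\not\subset\Ch(R)$. By (\ref{adj}) there is a
map $M\to R^*$ with image $N\ne0$. Since $\Ch(N)\subset\Ch(R)$, the module $N$
is a proper quotient of $M$. So $\dim N<n-2$ and $N^*=0$. Then (\ref{adj})
gives $\Hom(N,R^*)=0$, a contradiction.
\end{proof}

\subsection{Localization along a cone}

For an irreducible cone $V\subset K^n$, let $\Sigma_V$ be the multiplicative
set of operators whose symbol does not vanish identically on $V$. Parts a) and
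b) of the next lemma are standard, see \cite{Li}.

\begin{lemma}\label{loc}
a) An element $m$ of a $D$-module is killed by an element of $\Sigma_V$ if and
only if $V\not\subset\Ch(Dm)$. The set $\Sigma_V$ is a left and right Ore set.

b) Let $M$ have a good filtration. Then $M_V=\Sigma_V^{-1}M$ has an exhaustive
separated filtration, compatible with that of $D$, such that
$\gr M_V=\sigma(\Sigma_V)^{-1}\gr M$.

c) If $T$ is an irreducible conic hypersurface, then every torsion-free module
over $D_T=\Sigma_T^{-1}D$ is flat.
\end{lemma}

\begin{proof}
a) The variety $\Ch(Dm)$ is cut out by the symbols of the operators killing
$m$. This gives the first assertion. Applying it to the class of $P$ in $D/Dq$,
$q\in\Sigma_V$, we get the left Ore condition. The right one is symmetric.

b) Put $F_kM_V=\{q^{-1}m;\ q\in\Sigma_V,\ m\in F_{k+\ord q}M\}$. Passing to
common denominators shows that this is a compatible filtration with the stated
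graded module.

Suppose the image of $m\in M$ lies in all $F_kM_V$. Then for each $k$ there is
$q\in\Sigma_V$ with $qm\in F_{\ord q-k}M$. The filtration induced on $Dm$ is
good, so $F_jM\cap Dm\subset(F_{j+c}D)m$ for some $c$ and all $j$. Taking $k>c$
we get $qm=Pm$ with $\ord P<\ord q$. Since $q-P\in\Sigma_V$, the image of $m$
is zero. As $\bigcap F_kM_V$ is a $D$-submodule, it is zero.

c) A finitely generated $D_T$-module is the localization $N_T$ of a finitely
generated $D$-module $N$, so it has finite projective dimension. By a) and
Lemma \ref{ext} a), $\Ext^i_{D_T}(N_T,D_T)=0$ for $i\ge2$. Thus $D_T$ is a
Noetherian domain of global dimension at most one. A finitely generated
torsion-free module embeds in a free one and is therefore projective. Any
torsion-free module is a directed union of such modules.
\end{proof}

\begin{lemma}\label{symbol}
Let $E$ be a $D_T$-module, $e_1,\dots,e_k\in E$, and let $w_{ij}$, $w_j$ be
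vectors of a $K$-space $W$. Suppose that
$$\sum_{i,j}w_{ij}\ot\pa_ie_j+\sum_jw_j\ot e_j=0\quad\text{in }W\ot_KE,$$
and that for some $\xi\in T$ the $k$ vectors $\sum_i\xi_iw_{ij}$ are linearly
independent. Then all $e_j$ are zero.
\end{lemma}

\begin{proof}
Apply $k$ functionals on $W$ dual to these vectors. We obtain a square first
order system for the $e_j$ whose symbol at $\xi$ is the identity matrix. The
determinant of the symbol kills $\gr\sum_jDe_j$, where the $e_j$ have degree
zero. So $\xi\notin\Ch(De_j)$. By Lemma \ref{loc} a), $e_j$ is killed by an
element of $\Sigma_T$, and hence $e_j=0$.
\end{proof}

\section{Realizable cones}

\subsection{Reduction to a differential field}

Let $C$ be an involutive cone with ideal $\pp$. Let $\qq=\pp\cap\OO$ have
height $n-m$, put $R=\OO_\qq$, and let $\kappa$ be the residue field of $R$.

The germ defined by $\qq$ is generically smooth. So, after renumbering the
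coordinates, there are generators $y_1,\dots,y_{n-m}$ of $\qq R$ such that
$dx_1,\dots,dx_m$ and the $dy_j$ form a basis of the 1-forms over $R$. Let
$\nu_i$, $\eta_j$ be the dual vector fields. They commute, and
$R\ot_\OO\DD=R\langle\nu,\eta\rangle$. The $\nu_i$ preserve $\qq R$, so they
act on $\kappa$. Put $\pi_i=\sigma(\nu_i)$.

The following lemma is the usual passage to the support, compare \cite{CL}.

\begin{lemma}\label{support}
a) The ideal $\pp R[p]$ is the preimage of $\pp'[\sigma(\eta)]$ for a
homogeneous prime ideal $\pp'\subset\kappa[\pi]$ closed under the bracket. One
has $\dim\kappa[\pi]/\pp'=\dim C-n$.

b) If $\pp'$ defines a component of $\Ch(M')$ for a finitely generated
$\kappa\langle\nu\rangle$-module $M'$, then $C$ is realizable.
\end{lemma}

\begin{proof}
a) The ideal contains the $y_j$, so it is stable under
$\{\cdot,y_j\}=\pa/\pa\sigma(\eta_j)$. Hence it is generated by its
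intersection with $R[\pi]$. The dimension formula follows by comparing heights.

b) The module $M''=R\langle\nu,\eta\rangle\ot_{R\langle\nu\rangle}M'$ has a good
filtration with $\gr M''=(\gr M')[\sigma(\eta)]$. So $\pp R[p]$ is a minimal
prime of its support. Let $M$ be the $\DD$-submodule spanned by a finite set of
generators of $M''$. Then $R\ot_\OO M=M''$, and $\pp$ is a minimal prime of the
support of $\gr M$.
\end{proof}

\subsection{Constructions of modules}

The cases $n$, $2n-1$ and $2n$ of the next proposition are well known.

\begin{propn}\label{positive}
An involutive cone of dimension $n$, $n+1$, $2n-1$ or $2n$ is realizable.
\end{propn}

\begin{proof}
In dimension $2n$ take $\DD$. In dimension $2n-1$ the ideal $\pp$ is principal,
since $\OO[p]$ is factorial; take $\DD/\DD P$, where $\sigma(P)$ generates
$\pp$. In dimension $n$ apply Lemma \ref{support} with $M'=\kappa$.

In dimension $n+1$, the ideal $\pp'$ is a closed point of
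$\mathbb P^{m-1}_\kappa$. The $\nu_i$ extend to its residue field $\kappa'$. We
may assume $\pi_1\notin\pp'$. Let $c_i\in\kappa'$ be the value of
$\pi_i/\pi_1$. The forms $\pi_i-c_i\pi_1$, $i\ge2$, generate a minimal prime
over the radical ideal $\pp'\kappa'[\pi]$. The two ideals agree after
localization at this prime, so it is closed under the bracket.

The bracket of two of these forms belongs to $\kappa'\pi_1$ and must therefore
vanish. Thus the operators $\nu_i-c_i\nu_1$ commute. Hence the quotient $M'$ of
$\kappa'\langle\nu\rangle$ by the left ideal they generate has
$\gr M'=\kappa'[\pi_1]$. This is a finitely generated $\kappa[\pi]$-module with
annihilator $\pp'$, and Lemma \ref{support} applies.
\end{proof}

In any dimension, it is enough that the cone have a meromorphic Lagrangian
foliation which is invariant under dilations and transversal to the fibers. The
precise statement, which is not used later, is as follows.

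\begin{propn}
Suppose the $\nu_i$ extend to commuting derivations of the fraction field of
$\kappa[\pi]/\pp'$ which preserve the degrees of homogeneous elements and
satisfy $\nu_i(\pi_j)=\nu_j(\pi_i)$. Then $C$ is realizable.
\end{propn}

\begin{proof}
The commuting operators $\nu_i+\pi_i$ make the fraction field a
$\kappa\langle\nu\rangle$-module. Let $M'$ be generated by $1$. The homogeneous
component of $P\cdot1$ of degree $\ord P$ is the class of $\sigma(P)$. So
$\pp'$ lies in $\Ch(M')$.

Let $q$ be a common denominator of the $\nu_i(\pi_j)$. Our operators preserve
the algebra generated by the $\pi_j$ and $1/q$, and raise the degree in these
generators by a bounded amount. Hence $\dim M'\le\dim\kappa[\pi]/\pp'$. So
$\pp'$ defines a component, and Lemma \ref{support} applies.
\end{proof}

\section{A vanishing theorem}

In this section and the next one we fix the following data.

\begin{itemize}
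\item A component $V\subset K^n$ of the characteristic variety of a finitely
generated $D$-module, such that $\dim V=n-2$ and $V+V$ is dense in $K^n$.
\item A module $M$ associated with $V$ as in Lemma \ref{critical}.
\item An irreducible conic hypersurface $T\subset K^n$ which is not a
hyperplane.
\item A left $D_T$-module $E$ and a derivation $\delta:K\to E$ commuting with
all $\pa_i$.
\end{itemize}

\begin{lemma}\label{torsion}
Regard $M^*$ as a left module. Then the $D$-module $M^*\ot_KM$ is torsion-free.
\end{lemma}

\begin{proof}
By Lemmas \ref{critical} and \ref{loc} a), the maps $M\to M_V$ and
$M^*\to M^*_V$ are injective. So it suffices to treat $M^*_V\ot_KM_V$. The
tensor product of the filtrations of Lemma \ref{loc} b) is exhaustive and
separated, and its graded module is $\gr M^*_V\ot_K\gr M_V$. An operator $P$
induces on it multiplication by $\sigma(P)(p\ot1+1\ot p)$.

The cone $V$ is a component of both $\Ch(M)$ and $\Ch(M^*)$. So $\gr M_V$ and
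$\gr M_V^*$ have finite filtrations whose factors are, up to shifts, the ring
$\sigma(\Sigma_V)^{-1}K[V]$. Their tensor product then has a finite filtration
whose factors are localizations of the domain $K[V\times V]$.

If $P\ne0$, the element $\sigma(P)(p\ot1+1\ot p)$ of this domain is nonzero,
because $V+V$ is dense. Thus $P$ is injective on the graded module. Since the
filtration is separated, $P$ is injective.
\end{proof}

\begin{propn}\label{vanishing}
One has $\Ext^1_D(M,E\ot_KM)=0$.
\end{propn}

\begin{proof}
Let $\Bc=M\ot_KD$ be the tensor product of left modules. Right multiplication
on $D$ makes it a bimodule, free as a right module, and
$\Bc\ot_DE=M\ot_KE$. It is also free as a left module: the map
$P\ot m\mapsto P(m\ot1)$ from the induced module $D\ot_KM$ to $\Bc$ is
bijective, as one sees by filtering both sides by the order in $D$.

Take a resolution $L_\bullet\to M$ by free modules of finite rank and put
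$\Cc^\bullet=\Hom_D(L_\bullet,\Bc)$. This is a complex of free right modules
with $H^i(\Cc^\bullet)=\Ext^i_D(M,D)\ot_D\Bc$. Hence $H^0=H^1=0$ and
$H^2=M^*\ot_KM$. From $m\ot\pa_i=\pa_i(m\ot1)-\pa_im\ot1$ we see that the right
action on $H^2$ is
$$(m^*\ot m)\pa_i=m^*\pa_i\ot m-m^*\ot\pa_im.$$
So $H^2$, turned into a left module, is the module of Lemma \ref{torsion}.

Let $Q$ be the cokernel of $\Cc^1\to\Cc^2$. It contains $H^2$, and
$Q/H^2\subset\Cc^3$. Therefore $Q$ is torsion-free. The sequence
$0\to\Cc^0\to\Cc^1\to\Cc^2\to Q\to0$ is a free resolution, whence
$$\Ext^1_D(M,M\ot_KE)=H^1(\Cc^\bullet\ot_DE)=\Tor_1^D(Q,E)
=\Tor_1^{D_T}(Q\ot_DD_T,E).$$
The last group is zero by Lemma \ref{loc} c).
\end{proof}

\begin{cor}\label{connection}
There is an additive map $\nabla:M\to E\ot_KM$ which commutes with all $\pa_i$
and satisfies $\nabla(am)=\delta a\ot m+a\nabla m$ for $a\in K$.
\end{cor}

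\begin{proof}
Let $K\oplus E$ be the ring with $E^2=0$. Let $K$ act on it from the left in
the usual way and from the right through $a\mapsto a+\delta a$. Both actions
are compatible with the $\pa_i$. So we have an exact sequence of $D$-modules
$$0\to E\ot_KM\to(K\oplus E)\ot_KM\to M\to0.$$
By Proposition \ref{vanishing} it has a splitting $j$. Put
$\nabla m=1\ot m-j(m)$.
\end{proof}

\section{Variation of a characteristic variety}

\subsection{Hamiltonian variations}

Let $\pa_i$ and $\delta$ act on $S$ through the coefficients, and write
$\pa_{p_i}=\pa/\pa p_i$. For $\varphi\in S$ put
$$H_\varphi=\sum_{i=1}^n\bigl((\pa_{p_i}\varphi)\,\pa_i
-(\pa_i\varphi)\,\pa_{p_i}\bigr),\qquad\{\varphi,\psi\}=H_\varphi\psi.$$
The operator $H_\varphi$ also acts on $S\ot_KE$. Here $\pa_i$ acts by the
Leibniz rule and $\pa_{p_i}$ acts on the first factor. One has
\begin{equation}\label{ident}
[H_\varphi,H_\psi]=H_{\{\varphi,\psi\}},\qquad
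\delta\{\varphi,\psi\}=H_\varphi\delta\psi-H_\psi\delta\varphi.
\end{equation}
The ideal $I$ of $V$ is closed under the bracket, \cite{Ga}. So $H_\varphi$
acts on $K(V)\ot_KE$ for $\varphi\in I$.

\begin{propn}\label{hamilton}
There is $h\in K(V)\ot_KE$ such that $\delta\varphi|_V=H_\varphi h$ for all
$\varphi\in I$.
\end{propn}

Both sides of this equality are $S$-linear in $\varphi\in I$. So it extends to
the ideal $IS_I$ of the local ring of $V$. The rest of the section is devoted
to the proof.

\subsection{Passing to symbols}

Put $d=n-2$, $p'=(p_1,\dots,p_d)$ and $D'=K\langle\pa_1,\dots,\pa_d\rangle$.
After a linear change of the $\pa_i$ with rational coefficients, we may assume
that $\gr M$ is finite over $K[p']$. Let $L$ be an algebraic closure of
$K(p')$. Choose an embedding $K(V)\subset L$ over $K(p')$, and let
$\lambda\in L$ be the image of $p_n$.

The derivations $\pa_1,\dots,\pa_n$ and $\pa_{p_1},\dots,\pa_{p_d}$ extend
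uniquely from $K(p')$ to $L$, and $\delta$ extends to a derivation
$L\to L\ot_KE$. By uniqueness, all these extensions commute. Put
$$\Ac=\bigcup_kL((\hbar^{1/k})),\qquad
\Ac_E=\bigcup_k(L\ot_KE)((\hbar^{1/k})).$$
For a series or a matrix of series, $\val$ denotes the least exponent of
$\hbar$ that occurs. The formula
\begin{equation}\label{star}
a*b=\sum_{\alpha\in\mathbb N^d}\frac{\hbar^{|\alpha|}}{\alpha!}\,
\pa_{p'}^\alpha a\cdot\pa^\alpha b
\end{equation}
makes $\Ac$ an associative algebra and $\Ac_E$ a bimodule over it. The maps
$\pa_n$ and $\delta:\Ac\to\Ac_E$ are derivations for $*$. We map $D'$ to $\Ac$
by $\pa_i\mapsto p_i/\hbar$.

The product (\ref{star}) is the usual composition law for symbols. It is
polarized in the sense of \cite{Do}: one has $a*b=ab$ whenever $a$ does not
depend on $p'$. Together with $p_i*e=p_ie+\hbar\pa_ie$, this shows that
$$\iota:E\ot_KM\to\Ac_E\ot_{D'}M,\qquad e\ot m\mapsto e\ot m,$$
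is well defined and $D'$-linear.

We call a pair of matrices $A\in\Mat_r(\Ac)$, $G\in\Mat_r(\Ac_E)$
\emph{admissible} if $\val A\ge0$, the constant term of $A$ has the eigenvalue
$\lambda$, and
\begin{equation}\label{zs}
\delta A=\hbar\,\pa_nG+G*A-A*G.
\end{equation}
Equation (\ref{zs}) is preserved by the gauge transformations
\begin{equation}\label{gauge}
A\mapsto(\hbar\,\pa_n\gamma+\gamma*A)*\gamma^{-1},\quad
G\mapsto(\delta\gamma+\gamma*G)*\gamma^{-1},\quad\gamma\in GL_r(\Ac).
\end{equation}

\begin{lemma}\label{exists}
There is an admissible pair.
\end{lemma}

\begin{proof}
Define an operator $\theta$ on $\Ac\ot_{D'}M$ and on $\Ac_E\ot_{D'}M$, and a map
$\widehat\nabla$ from the first module to the second, by
$$\theta(a\ot m)=\hbar\,\pa_na\ot m+\hbar a\ot\pa_nm,\qquad
\widehat\nabla(a\ot m)=\delta a\ot m+a*\iota\nabla m.$$
The second formula is well defined, since
$\iota\nabla(Pm)=\delta P\ot m+P*\iota\nabla m$ for $P\in D'$. By Corollary
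\ref{connection}, $\widehat\nabla$ commutes with $\theta$.

Let $\widetilde M=\bigoplus\hbar^kF_kM$ be the Rees module. It is finite over
the Rees ring $\widetilde D'$, which maps to the subalgebra
$L[[\hbar]]\subset\Ac$. The module
$\Lambda=L[[\hbar]]\ot_{\widetilde D'}\widetilde M$ has no $\hbar$-torsion,
because
$$\Tor_1^{\widetilde D'}(L[[\hbar]],\gr M)=\Tor_1^{K[p']}(L,\gr M)=0.$$
Every nonzero one-sided ideal of $L[[\hbar]]$ is generated by a power of
$\hbar$, so $\Lambda$ is free. A basis of $\Lambda$ is a basis of
$\Ac\ot_{D'}M$.

The operator $\theta$ preserves $\Lambda$ and acts as $p_n$ on
$\Lambda/\hbar\Lambda=L\ot_{K[p']}\gr M$. Since $V\subset\Ch(M)$, one of its
eigenvalues there is $\lambda$. For a basis $\mathbf e$ of $\Lambda$, written
as a column, put $\theta\mathbf e=A\mathbf e$ and
$\widehat\nabla\mathbf e=G\mathbf e$. Then (\ref{zs}) is the equality
$\widehat\nabla\theta\mathbf e=\theta\widehat\nabla\mathbf e$.
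\end{proof}

\subsection{Reduction to a scalar matrix}

The next proof follows the method of \cite{BV}. The method applies because the
derivative term in (\ref{gauge}) and the corrections in (\ref{star}) both carry
a full power of $\hbar$.

\begin{lemma}\label{scalar}
There is an admissible pair with $A=\mu\cdot1+\hbar B$, where $\mu\in\Ac$ has
$\val\mu\ge0$ and constant term $\lambda$, and $\val B\ge0$.
\end{lemma}

\begin{proof}
Consider only admissible pairs of the least possible size $r$. For such a pair
put $\mu=\tr A/r$ and $a=\val(A-\mu)$. We need a pair with $a\ge1$. Suppose
there is none. Then every pair has the form
\begin{equation}\label{form}
A=\mu+\hbar^a(X+R),\qquad 0\le a<1,\quad\val R>0,
\end{equation}
where $X\in\Mat_r(L)$ is nonzero and traceless.

A gauge transformation by $\gamma\in GL_r(L)$ conjugates $X$. A transformation
by $1+\hbar^bZ$, with $b>0$ and $Z\in\Mat_r(L)$, changes $A$ by
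$\hbar^{a+b}[Z,X]$ plus terms of higher order. Here we use $a<1$. Let $\sg$ be
any subspace with $\sg+[X,\Mat_r(L)]=\Mat_r(L)$. Letting $b$ run through the
positive multiples of a fixed $1/k$, we obtain a convergent product of such
transformations which puts all coefficients of $R$ in $\sg$. If $1\in\sg$, we
may then absorb the trace of $R$ in $\mu$.

If $X$ had two distinct eigenvalues, we could make it block diagonal, with two
blocks of disjoint spectra, and take for $\sg$ the block diagonal matrices.
Then $A$ would be block diagonal. The diagonal blocks of $A$ and $G$ satisfy
(\ref{zs}), and one of them would be a smaller admissible pair. So $X$ is
nilpotent, and the constant term of $\mu$ is $\lambda$.

Now choose the pair for which the conjugacy class of $X$ has the greatest
dimension, with $X$ in Jordan form. Include $X$ in an $\mathfrak{sl}_2$-triple
$(X,J,Y)$, where $J$ is an integer diagonal matrix and $[J,X]=2X$. Take for
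$\sg$ the centralizer of $Y$. Then $R=\sum_{j\ge0}R_j$ with $[J,R_j]=-jR_j$.
For rational $c>0$, the transformation by $\hbar^{cJ}$ gives an admissible pair
with the matrix
$$\mu+\hbar^{a+2c}\Bigl(X+\sum_j\hbar^{-(j+2)c}R_j\Bigr).$$
If $R=0$, a large $c$ contradicts our assumption. Otherwise take
$c=\min_j\val R_j/(j+2)$. The new leading matrix is $X+R'$ with
$0\ne R'=\sum R'_j\in\sg$, and it is nilpotent by the previous paragraph.

For $\tau\ne0$ the matrices $X+\sum\tau^{j+2}R'_j$ are conjugate to $X+R'$,
and they tend to $X$ as $\tau\to0$. Since $\sg\cap[X,\Mat_r(L)]=0$, the point
$X$ is isolated in the intersection of its class with $X+\sg$. So the class of
$X$ lies in the boundary of the class of $X+R'$. This contradicts the choice
of $X$.
\end{proof}

\subsection{Proof of Proposition \ref{hamilton}}

Consider the operator
$$H=\pa_n+\sum_{i\le d}\bigl((\pa_i\lambda)\,\pa_{p_i}
-(\pa_{p_i}\lambda)\,\pa_i\bigr)$$
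on $L\ot_KE$. Since $T$ spans $K^n$, there is $\xi\in T$ with
$\xi_n-\sum_{i\le d}\xi_i\,\pa_{p_i}\lambda\ne0$. By Lemma \ref{symbol},
\begin{equation}\label{inj}
H+\Phi\ \text{ is injective on }L^k\ot_KE\ \text{ for every }\Phi\in\Mat_k(L).
\end{equation}

Take a pair as in Lemma \ref{scalar}, and write $G=\hbar^bG_b+\cdots$, where
$b=\min(\val G,-1)$ and the dots denote terms of higher order. Equation
(\ref{zs}) becomes
$$\delta\lambda\cdot1+\cdots=\hbar^{b+1}\bigl(HG_b+[G_b,B_0]\bigr)+\cdots,$$
where $B_0$ is the constant term of $B$. If $b<-1$, then (\ref{inj}) gives
$G_b=0$, which is impossible. So $b=-1$. Taking the trace, we find
$\delta\lambda=-Hh$ with $h=-\tr G_{-1}/r\in L\ot_KE$.

Let $\varphi\in K[p',p_n]$ be the irreducible polynomial vanishing on $V$. The
function $\varepsilon=\pa_{p_n}\varphi|_V$ is nonzero. Differentiating
$\varphi(p',\lambda)=0$, we get
$\delta\varphi|_V=-\varepsilon\,\delta\lambda$. We also see that
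$H_\varphi=\varepsilon H$ on $K(p')\ot_KE$, and hence on $K(V)\ot_KE$, since
$K(V)$ is algebraic over $K(p')$.

It follows that $H$ commutes with the Galois group of $L$ over $K(V)$, and that
this group fixes $\delta\lambda$. By (\ref{inj}) it fixes $h$. Thus
$h\in K(V)\ot_KE$ and $\delta\varphi|_V=H_\varphi h$.

For $\psi\in I$ put $c(\psi)=\delta\psi|_V-H_\psi h$. This defines a
$K(V)$-linear map on the two-dimensional space $IS_I/I^2S_I$, and
$c(\varphi)=0$. Complete $\varphi$ to a basis $\varphi,\psi$, and write
$\{\varphi,\psi\}=\alpha\varphi+\beta\psi$ in this space. By (\ref{ident}),
$$\beta c(\psi)=c(\{\varphi,\psi\})=H_\varphi c(\psi)-H_\psi c(\varphi)
=\varepsilon Hc(\psi).$$
Now (\ref{inj}) gives $c(\psi)=0$. So $c=0$, and the proposition is proved.
\qed

\section{Involutive fields of twisted cubics}

\subsection{The equations of involutivity}

Let $m\ge4$. We denote the first four coordinates on $\C^m$ by $x,y,z,t$, and
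the momenta of the other $m-4$ by $p''$. Let $\uu=(u_1,\dots,u_4)$ be
holomorphic functions of all $m$ variables, and define $f,g$ by (\ref{fg}).

Let $C_\uu\subset T^*\C^m$ be the cone given by (\ref{cone}), with $p''$
arbitrary. Since $1,s,f,g$ form a basis of the polynomials of degree at most
three, each fiber is the product of a twisted cubic cone and $\C^{m-4}$. The
ideal of $C_\uu$ is prime. After inverting $p_z$ it is generated by
$$\varphi_1=p_y-p_zf(p_x/p_z),\qquad\varphi_2=p_t-p_zg(p_x/p_z).$$
So $C_\uu$ is involutive if $\{\varphi_1,\varphi_2\}=0$. With primes denoting
$\pa/\pa s$, this condition reads, as in \cite{Se},
\begin{equation}\label{system}
f_t-g_y+f'g_x-g'f_x+(f-sf')g_z-(g-sg')f_z=0.
\end{equation}
The terms in $s^4$ cancel. Hence (\ref{system}) is a system of four equations,
$\sum_j\Gamma_j(\uu)\pa_j\uu=0$.

For a covector $\xi$ put
$$a_\xi(s)=\xi_y-\xi_xf'-\xi_z(f-sf'),\qquad
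b_\xi(s)=\xi_t-\xi_xg'-\xi_z(g-sg').$$
These are the functions $\sum_i\xi_i\pa_{p_i}\varphi_1$ and
$\sum_i\xi_i\pa_{p_i}\varphi_2$. The symbol $\sum_j\Gamma_j\xi_j$ is the map
\begin{equation}\label{symb}
\dot\uu\mapsto b_\xi\cdot(\dot u_1s+\dot u_2)
-a_\xi\cdot(2\dot u_1s^2+\dot u_3s+\dot u_4)
\end{equation}
to polynomials of degree at most three.

For $\xi=dz$ and $\uu=(0,0,0,1)$ one has $a_\xi=s^2$ and $b_\xi=2s^3-1$. These
polynomials are coprime, so (\ref{symb}) is injective. Thus $\det\Gamma_z$ is a
nonzero polynomial in $\uu$ with integer coefficients. By the
Cauchy--Kovalevskaya theorem, any analytic data $\uu^0$ on $z=0$ with
$\det\Gamma_z(\uu^0(0))\ne0$ extend to a solution of (\ref{system}) in a
polydisc.

We call this solution \emph{generic} if the functions $u_i^0$ and all their
partial derivatives are algebraically independent over $\Q$. Generic solutions
exist: take for the Taylor coefficients of the $u^0_i$ algebraically
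independent real numbers of absolute value at most one.

\subsection{Generic solutions}

\begin{propn}\label{negative}
Let $\uu$ be a generic solution of (\ref{system}). Let $K$ be any algebraically
closed field with commuting derivations $\pa_1,\dots,\pa_m$ which extends the
differential field generated by $\uu$ over $\Q$. Let $V\subset K^m$ be the cone
given by (\ref{cone}), with $p''$ arbitrary. Then $V$ is not a component of the
characteristic variety of a finitely generated
$K\langle\pa_1,\dots,\pa_m\rangle$-module.
\end{propn}

\begin{proof}
The tangent space of $V$ at a nonzero point with parameter $s_0$ is given by
$a_\xi(s_0)=b_\xi(s_0)=0$. Two distinct tangent lines of a twisted cubic are
disjoint, so $V+V$ is dense. Let $T$ be the closure of the union of these
tangent spaces. It is the product of $K^{m-4}$ and the cone over the tangent
developable of the cubic. So $T$ is an irreducible hypersurface and is not a
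hyperplane.

The module $\Omega=\Omega^1_{K/\Q}$ is a $D$-module by
$\pa_i(a\,db)=\pa_ia\,db+a\,d\pa_ib$. Put $E=\Sigma_T^{-1}\Omega$, and let
$\delta:K\to E$ be induced by $d$.

Let us show that $\delta\uu\ne0$. Let $\Omega_0$ be the $D$-submodule generated
by the $du_i$. The derivatives $\pa^\alpha u_i$ not involving $\pa_z$ are
algebraically independent over $\Q$, since their restrictions to $z=0$ are. So
their differentials are linearly independent over $K$. Applying $d$ to
(\ref{system}) gives
$$\pa_z\,d\uu=-\Gamma_z^{-1}\sum_{j\ne z}\Gamma_j\,\pa_j\,d\uu
+\text{terms of order zero in }d\uu.$$
Hence these differentials form a basis of $\Omega_0$, and the filtration by
$|\alpha|$ is good. The module $\gr\Omega_0$ is free of rank four over
$K[p_j;\,j\ne z]$, and $p_z$ acts on it by the matrix
$-\Gamma_z^{-1}\sum_{j\ne z}\Gamma_jp_j$. Therefore
$$\Ch(\Omega_0)=\Bigl\{\xi;\ \det\sum_j\Gamma_j\xi_j=0\Bigr\}.$$
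If $a_\xi$ and $b_\xi$ have a common root, the map (\ref{symb}) is not
surjective. So $T\subset\Ch(\Omega_0)$, and $\delta\uu\ne0$ by Lemma
\ref{loc} a).

Suppose now that $V$ is a component of a characteristic variety. Let $h$ be
given by Proposition \ref{hamilton}. Write $h=\sum_jh_j\ot e_j$, where the
$h_j\in K(V)=K(\rho,s,p'')$ are linearly independent over $K$. We have
$$H_{\varphi_1}h=\delta\varphi_1|_V=-\rho s\ot\delta u_1-\rho\ot\delta u_2.$$
So the image of $H_{\varphi_1}h$ in $W\ot_KE$ is zero, where
$W=K(V)/(K\rho+K\rho s)$. This is an equation as in Lemma \ref{symbol}, and the
vectors $\sum_i\xi_iw_{ij}$ are the classes of $a_\xi(s)h_j$.

Choose distinct $s_0,s_1\in K$ such that $s-s_0$ and $s-s_1$ divide none of the
denominators of the $h_j$. Since
$$a_\xi=\xi_zs^2-2\xi_xs+(\xi_y-u_1\xi_x-u_2\xi_z),$$
we can choose $\xi_x,\xi_y,\xi_z$ so that $a_\xi=(s-s_0)(s-s_1)$. Then choose
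$\xi_t$ so that $b_\xi(s_0)=0$. This gives $\xi\in T$.

Suppose $a_\xi\sum_jc_jh_j=\rho\,l(s)$ with $c_j\in K$ and $\deg l\le1$. Then
$l(s_0)=l(s_1)=0$. So $l=0$, and all $c_j$ are zero. Thus the classes of
$a_\xi h_j$ in $W$ are linearly independent, and $h=0$ by Lemma \ref{symbol}.

It follows that $\delta\varphi_1|_V=\delta\varphi_2|_V=0$. The functions
$\rho,\rho s,\rho s^2$ are linearly independent over $K$, so $\delta\uu=0$.
This is a contradiction.
\end{proof}

\section{The main theorem and its consequences}

\begin{thm}\label{main}
Let $n\le k\le2n$.

a) All involutive cones of dimension $k$ over $(\C^n,0)$ are realizable if and
only if $k\in\{n,\,n+1,\,2n-1,\,2n\}$.

b) Let $n+2\le k\le2n-2$ and $m=k-n+2$. Let $\uu$ be a generic solution of
(\ref{system}) in a polydisc $U\subset\C^m$, and let $C$ be the product of
$C_\uu$ and the zero section of $T^*\C^{n-m}$. Then $C$ is involutive of
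dimension $k$, and over no point of $U\times\C^{n-m}$ is its germ realizable.
\end{thm}

\begin{proof}
Part a) follows from Proposition \ref{positive} and part b).

The cone $C$ is a product of involutive cones, and its dimension is
$(2m-2)+(n-m)=k$. Suppose its germ over some point is realizable. Let $K$ be an
algebraic closure of the field of meromorphic germs at that point. By the
identity theorem, $K$ extends the differential field generated by $\uu$.

Since $K$ is flat over $\OO$, extension of scalars gives a finitely generated
module over $D=K\langle\pa_1,\dots,\pa_n\rangle$ whose characteristic variety
has the component $V\times\{0\}$. Here $V\subset K^m$ is the cone of
Proposition \ref{negative}. By Lemma \ref{critical} a), there is a cyclic
module $Dv$ of dimension $m-2$ with $V\times\{0\}\subset\Ch(Dv)$.

Put $D_1=K\langle\pa_1,\dots,\pa_m\rangle$. Since $(F_jD_1)v\subset(F_jD)v$,
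the $D_1$-module $D_1v$ has dimension at most $m-2$. The symbol of an operator
of $D_1$ killing $v$ vanishes on $V\times\{0\}$, so $V\subset\Ch(D_1v)$. Thus
$V$ is a component of $\Ch(D_1v)$, contrary to Proposition \ref{negative}.
\end{proof}

The characteristic variety of a nonlinear system on a solution is understood
below as that of the $\DD$-module defined by its linearization. Taking $n=4$,
$k=6$ and real Cauchy data, we obtain the following statement on the
structures of \cite{Br}, \cite{FK}.

\begin{cor}
There is a real analytic involutive $GL(2,\R)$-structure on a domain in $\R^4$
with the following property. On no open subset is its field of twisted cubic
cones a component of the characteristic variety of an analytic system of
partial differential equations on an analytic solution.
\end{cor}

\begin{remark}
The field $K$ in Proposition \ref{negative} is arbitrary. So the cones of
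Theorem \ref{main} b) remain non-realizable for systems with meromorphic or
formal power series coefficients.
\end{remark}

\begin{remark}
Realizability is not determined by a finite jet of the cone. For
$\uu=(0,0,0,1)$ the cone $C_\uu$ is the characteristic variety of a system with
constant coefficients. Take Cauchy data which agree with this constant up to
order $N$ and whose higher Taylor coefficients are algebraically independent.
Then the four functions $\pa_x^{N+1}u_i^0$ are differentially independent over
$\Q$. So the field generated by the derivatives of the $u^0_i$ has differential
transcendence degree four, and the $u_i^0$ are differentially independent too,
\cite[Ch.~II]{Ko}. The resulting solution is generic and agrees with the
constant one up to order $N$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{positive} works equally for the local ring of a
smooth algebraic variety. The proof of Proposition \ref{negative} needs the
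module $\Omega_0$ to have a characteristic hypersurface, and this fails when
$\uu$ is algebraic. So the existence of non-realizable algebraic cones, for
instance for the Weyl algebra, is left open.
\end{remark}

\end{document}
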